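\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\title{Simpler Algorithms for Computing $k$-Sink on Dynamic Path Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that an optimal $k$-sink on a dynamic path network with $n$ vertices
and general edge capacities can be found in $O(n\log n)$ time, for every $k$.
This one bound implies three of the four bounds of Bhattacharya et al.~\cite{bghkk}:
$O(n\log n+k^2\log^4 n)$ and $O(n\log^3 n)$ for general capacities,
and $O(n\log n)$ for uniform capacities.
Their fourth bound, $O(n+k^2\log^2 n)$ for uniform capacities, takes a few more lines.
In place of their tree of upper envelopes we use a one-line identity, which shows that
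the vertex determining the evacuation time of a subpath moves monotonically with
both ends of the subpath.
\end{abstract}

\noindent\textbf{Keywords:} facility location, $k$-sink, dynamic path network, totally monotone matrix

\section{Introduction}\label{sec:intro}
Evacuation under congestion is commonly modeled by the dynamic flows of
Ford and Fulkerson~\cite{ff}.
People start at the vertices of a network, and each edge takes time to cross and admits
only a limited number of people per unit time.
The $k$-sink problem asks where to build $k$ shelters, called sinks, so that the last person
reaches one as early as possible.
For trees and $k=1$, Mamada et al.~\cite{mamada} gave an $O(n\log^2 n)$ time algorithm.

For paths, Higashikawa et al.~\cite{hgk} obtained $O(kn)$ time with uniform edge capacities,
and Arumugam et al.~\cite{arumugam} obtained $O(kn\log^2 n)$ time with general ones.
Bhattacharya et al.~\cite{bghkk} improved these to
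$O(\min\{n+k^2\log^2 n,\ n\log n\})$ and
$O(\min\{n\log n+k^2\log^4 n,\ n\log^3 n\})$, respectively.\footnote{These are the bounds
in the abstract and the theorems of~\cite{bghkk}. The conclusion of the arXiv version
prints $n+k^2\log^4n$ for $n\log n+k^2\log^4n$.}
Their proof builds a balanced tree with four upper envelopes and two sorted lists at each node.
On this tree it develops one search for maximal subpaths and another for 1-sinks,
and it then invokes optimization results from~\cite{arumugam,fj,megiddo}.
Later papers treat variants, such as cycle networks~\cite{benkoczi} and the minsum
objective~\cite{hktw}, but we know of no simpler proof or better bound for the problem itself.

In this paper we prove all four bounds of~\cite{bghkk} without the tree, the envelopes
or a 1-sink algorithm, and we improve the general case to $O(n\log n)$.
The tree answers queries about arbitrary subpaths, which is more than the problem requires.
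It is enough to evaluate sequences of subpaths whose two ends move to the right.
We show that the evacuation times along such a sequence are the row maxima of a
totally monotone matrix, so they can all be found in linear time.
Only three textbook subroutines are used without proof, and none of them concerns flows
or partitions.

The other ideas are known.
The greedy feasibility test follows~\cite{arumugam,bghkk}, and running a test at the unknown
optimum is Megiddo's parametric search~\cite{megiddo}.
Our proof of the $O(n+k^2\log^2 n)$ bound combines the two as~\cite{bghkk} does,
with range maxima in place of the tree.
Advancing many binary searches by one weighted median goes back to
Johnson and Mizoguchi~\cite{jm}; see also Cole~\cite{cole}.
For the minsum problem, Higashikawa et al.~\cite{hktw} used range minima of capacities,
and a Monge property of a different quantity, the aggregate evacuation time between two sinks.

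Sec.~\ref{sec:prelim} fixes the model and the notation,
and Sec.~\ref{sec:strategy} describes the greedy strategy.
Sec.~\ref{sec:critical} contains the key identity.
We implement the feasibility test in Sec.~\ref{sec:test} and prove the theorems in
Sec.~\ref{sec:opt}. Sec.~\ref{sec:conclusion} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}
The path $P$ has vertices $v_1,\dots,v_n$ from left to right.
Vertex $v_i$ holds $w_i>0$ evacuees, and edge $e_i=(v_i,v_{i+1})$ has length $l_i\ge0$ and
capacity $c_i>0$. Lengths are scaled so that they equal transit times.
As in~\cite{bghkk}, evacuees form a continuous flow.
They enter $e_i$ at rate at most $c_i$, may wait at vertices, and are absorbed by a sink
without delay.
A solution partitions the vertices into at most $k$ subpaths $P[v_i,v_j]$ and places on each
subpath, at a vertex or inside an edge, a sink that receives all its evacuees.
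A time $t\ge 0$ is \emph{feasible} if some solution completes the evacuation by time $t$.
We seek the least feasible time $t^*$ and a solution attaining it.
We assume $k<n$, since otherwise every vertex can be a sink.
Our algorithms are deterministic, and arithmetic operations and comparisons have unit cost.

For points $a,b$ of $P$, we write $a\prec b$ if $a$ is to the left of $b$.
Their distance is $d(a,b)$, and $c(a,b)$ is the least capacity of an edge used, wholly or
partly, in going from $a$ to $b$, with $c(a,a)=\infty$.
Let $W[i,j]=w_i+\dots+w_j$, and define
\[
\Theta_L(i,s)=\max_{v_i\preceq v_h\preceq s}\Bigl\{d(v_h,s)+\frac{W[i,h]}{c(v_h,s)}\Bigr\},
\qquad
\Theta_R(s,j)=\max_{s\preceq v_h\preceq v_j}\Bigl\{d(s,v_h)+\frac{W[h,j]}{c(s,v_h)}\Bigr\},
\]
where empty sums and maxima are $0$.
The following formula is the usual starting point. We include a proof for completeness.

\begin{lemma}[\cite{arumugam,thesis}]\label{lem:formula}
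The time needed to evacuate $P[v_i,v_j]$ to a sink $s$ on it is
$\max\{\Theta_L(i,s),\Theta_R(s,j)\}$.
\end{lemma}
\begin{proof}
The two sides of $s$ do not interact, so consider the vertices $v_i\preceq v_h\prec s$ and let
$T=\Theta_L(i,s)$.
The $W[i,h]$ evacuees from $v_i,\dots,v_h$ all travel from $v_h$ to $s$.
The first must walk to the narrowest edge on this route, they need $W[i,h]/c(v_h,s)$ time
to enter it, and the last must walk on to $s$. Hence time $T$ is necessary.

Conversely, let $B_h$ be the function of time that equals $c(v_h,s)$ on $[d(v_h,s),T]$
and $0$ elsewhere. Then $B_i\le B_{i+1}\le\cdots$ and $\int B_h\ge W[i,h]$.
Put $f_{i-1}=0$, and let $f_h$ be the convex combination of $f_{h-1}$ and $B_h$ with integral
$W[i,h]$. By induction, $f_{h-1}\le f_h\le B_h$.
Release the evacuees of $v_h$ so that, walking without a stop, they reach $s$ at rate
$f_h-f_{h-1}$.
Nobody leaves before time $0$ or arrives after time $T$, and the flow into $e_h$ is a time
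shift of $f_h\le c_h$.
\end{proof}

Enlarging the range of either maximum adds terms and decreases none. Thus we have:
\begin{itemize}
\item[(M)] $\Theta_L(i,s)$ does not decrease when $i$ decreases or $s$ moves right, and
$\Theta_R(s,j)$ does not decrease when $j$ increases or $s$ moves left.
\end{itemize}
We will evaluate these functions only at vertices, and we write
\[
L(i,j)=\Theta_L(i,v_j),\qquad R(i,j)=\Theta_R(v_i,j).
\]
Both are $0$ if $i\ge j$. The three subroutines we need are the following.
\begin{description}
\item[Range queries \cite{bfc}.]
After linear time preprocessing of an array, the minimum or maximum of any contiguous range
can be found in $O(1)$ time.
\item[Weighted median {\cite[Problem 9-2]{clrs}}.]
Given $N$ numbers with nonnegative weights, one can find in $O(N)$ time one of them, $z$, such
that the numbers $\le z$ and the numbers $\ge z$ each carry at least half of the total weight.
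\item[Row maxima (SMAWK) \cite{smawk}.]
A matrix $F$ is \emph{totally monotone} if $F[q,g]<F[q,h]$ implies $F[q',g]<F[q',h]$
for all rows $q<q'$ and columns $g<h$.
If such a matrix has size $N\times N'$ and each entry can be evaluated in $O(1)$ time,
then all its row maxima can be found in $O(N+N')$ time.
\end{description}
We spend $O(n)$ time once on prefix sums of lengths and weights and on range minima of
capacities. From then on, $d(v_i,v_j)$, $W[i,j]$ and $c(v_i,v_j)$ cost $O(1)$ time each.

\section{Overall strategy}\label{sec:strategy}
To test a time $t$, we start at a vertex $v_i$, push a sink as far right as $t$ allows,
and then extend the subpath as far right as that sink allows. The two steps are described by
\begin{align}
m_t(i)&=\max\{j\le n\mid L(i,j)\le t\},\label{eq:m}\\
r_t(i)&=\max\{j\le n\mid Q(i,m_t(i),j)\le t\},\label{eq:r}
\end{align}
where $Q(i,n,j)=0$ and, for $m<n$,
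\begin{equation}\label{eq:Q}
Q(i,m,j)=\min\Bigl\{R(m,j),\ \frac{L(i,m+1)+R(m,j)-l_m}{2}\Bigr\}.
\end{equation}
The two terms correspond to a sink at $v_m$ and a sink inside $e_m$.
By (M), $L$ and $Q$ are nondecreasing in $j$.
Since $L(i,i)=R(m,m)=0$, we have $i\le m_t(i)\le r_t(i)$.

\begin{lemma}\label{lem:greedy}
Let $t\ge0$. Subpath $P[v_i,v_j]$ can be evacuated to one sink by time $t$ if and only if
$j\le r_t(i)$. Moreover, $m_t(i)$ and $r_t(i)$ are nondecreasing in $i$.
\end{lemma}
\begin{proof}
Let $m=m_t(i)$. We claim that there is a rightmost point $s$ with $\Theta_L(i,s)\le t$, and that
\begin{equation}\label{eq:claim}
\Theta_R(s,j)\le t\iff j\le r_t(i).
\end{equation}
If $m=n$, then $s=v_n$ and both sides always hold. Let $m<n$.
If $x$ is an interior point of $e_m$ at distance $y$ from $v_m$, the definitions give
\[
\Theta_L(i,x)=L(i,m+1)-l_m+y,\qquad \Theta_R(x,j)=R(m,j)-y\quad(j>m),
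\]
and the second formula also holds for $x=v_m$.
As $L(i,m)\le t<L(i,m+1)$, the point $s$ exists and is given by
\begin{equation}\label{eq:sink}
v_m\preceq s\prec v_{m+1},\qquad d(v_m,s)=\max\{0,\ t+l_m-L(i,m+1)\}.
\end{equation}
For $j>m$, the inequality $R(m,j)-d(v_m,s)\le t$ now says exactly that $Q(i,m,j)\le t$.
For $j\le m$, both sides of (\ref{eq:claim}) hold. This proves the claim.

If a sink $s'$ evacuates $P[v_i,v_j]$ by time $t$, then $s'\preceq s$, so
$\Theta_R(s,j)\le\Theta_R(s',j)\le t$.
Conversely, if $\Theta_R(s,j)\le t$, then the leftmost of $s$ and $v_j$ is such a sink.
Finally, by (M), increasing $i$ moves neither $v_m$ nor $s$ to the left,
so by (M) and (\ref{eq:claim}) it does not decrease $r_t(i)$.
\end{proof}

\begin{algorithm}\texttt{Test}$(t)$
\begin{enumerate}
\item Set $i=1$.
\item While $i\le n$, and at most $k$ times, compute $m_t(i)$ and $r_t(i)$, cut off
$P[v_i,v_{r_t(i)}]$, and set $i=r_t(i)+1$.
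\item Report that $t$ is feasible if and only if $i>n$.
\end{enumerate}
\end{algorithm}

If the test succeeds, its subpaths form a solution by Lemma~\ref{lem:greedy}.
Each sink is the point (\ref{eq:sink}), moved back to the end of its subpath if it lies beyond it.
Conversely, take any solution that finishes by time $t$.
If its $q$-th subpath is $P[v_{i'},v_{j'}]$ and the test starts its $q$-th subpath at
$i\ge i'$, then $r_t(i)\ge r_t(i')\ge j'$.
By induction the test never falls behind, so it succeeds.

\section{Critical vertices in the edge-capacitated case}\label{sec:critical}
For $i\le j$ we have $L(i,j)=\max_{i\le h\le j}\theta_h(i,j)$, where
\[
\theta_h(i,j)=d(v_h,v_j)+\frac{W[i,h]}{c(v_h,v_j)}.
\]
A vertex attaining the maximum is called \emph{critical} in~\cite{bghkk}.
Our key observation is that once a vertex beats one to its left, it stays ahead as the ends of the
subpath move right.

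\begin{lemma}\label{lem:key}
Fix $g<h$. On the range $i\le g$, $j\ge h$, the difference $\theta_h(i,j)-\theta_g(i,j)$
is nondecreasing in both $i$ and $j$.
\end{lemma}
\begin{proof}
Put $\sigma=1/c(v_g,v_h)$ and $\rho=1/c(v_h,v_j)$, so that $1/c(v_g,v_j)=\max\{\sigma,\rho\}$. Then
\begin{equation}\label{eq:key}
\theta_h(i,j)-\theta_g(i,j)=W[g+1,h]\,\rho-W[i,g]\max\{\sigma-\rho,\,0\}-d(v_g,v_h).
\end{equation}
Increasing $i$ only lowers $W[i,g]$, and increasing $j$ can only raise $\rho$.
Neither change decreases the right side.
\end{proof}

Call a sequence of index pairs $(i_1,j_1),\dots,(i_N,j_N)$ a \emph{chain}
if $i_q\le j_q$ for all $q$ and both coordinates are nondecreasing in $q$.

\begin{lemma}\label{lem:chain}
Given a chain, we can compute all values $L(i_q,j_q)$ and $R(i_q,j_q)$ in $O(N+j_N-i_1)$ time.
\end{lemma}
\begin{proof}
For $1\le q\le N$ and $i_1\le h\le j_N$, let
\[
F[q,h]=\begin{cases}
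h-i_q&\text{if } h<i_q,\\
\theta_h(i_q,j_q)&\text{if } i_q\le h\le j_q,\\
-n&\text{if } h>j_q.
\end{cases}
\]
Each entry costs $O(1)$ time. The entries in the middle case are nonnegative and the others are
negative, so the maximum of row $q$ is $L(i_q,j_q)$.
It suffices to show that $F$ is totally monotone.

Let $q<q'$, $g<h$ and $F[q,g]<F[q,h]$.
No entry is below $-n$, so $h\le j_q\le j_{q'}$.
If $g<i_{q'}$, then
\[
F[q',g]=g-i_{q'}<\min\{0,\,h-i_{q'}\}\le F[q',h].
\]
Otherwise $i_q\le i_{q'}\le g<h\le j_q\le j_{q'}$, and Lemma~\ref{lem:key} gives
$F[q',g]<F[q',h]$.

Reflecting the path exchanges $L$ and $R$, and turns the chain, read backwards, into a chain.
This gives the values of $R$.
\end{proof}

\section{Feasibility test}\label{sec:test}
\subsection{General edge capacity case}
\begin{lemma}\label{lem:test}
\texttt{Test}$(t)$ can be carried out in $O(n)$ time.
\end{lemma}
\begin{proof}
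We find $m=m_t(i)$ by doubling. For $\Delta=1,2,4,\dots$, evaluate $L$ on the chain of pairs
$(i,j)$ with $i\le j\le\min\{i+\Delta,n\}$, until some value exceeds $t$ or $j$ reaches $n$.
Each attempt costs $O(\Delta)$ by Lemma~\ref{lem:chain}, for a total of $O(m-i+1)$.
If $m=n$, then $r_t(i)=n$.
Otherwise we have also obtained $L(i,m+1)$, so each value $R(m,j)$ yields $Q(i,m,j)$,
and doubling on the pairs $(m,j)$ finds $r_t(i)$ in $O(r_t(i)-m+1)$ time.
Each subpath is thus cut off in time proportional to its number of vertices.
\end{proof}

\subsection{Uniform edge capacity case}
\begin{lemma}\label{lem:utest}
If all edges have the same capacity $c$, then after $O(n)$ preprocessing
\texttt{Test}$(t)$ can be carried out in $O(k\log n)$ time.
It uses $t$ only in comparisons ``$z\le t$'', where $z$ is a value of $L$ or $Q$.
\end{lemma}
\begin{proof}
For $i<j$ we have
\[
L(i,j)=d(v_1,v_j)-\frac{W[1,i-1]}{c}+\max_{i\le h<j}\Bigl\{\frac{W[1,h]}{c}-d(v_1,v_h)\Bigr\},
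\]
which takes one range query on a fixed array. The same holds for $R$ by symmetry.
So $L$ and $Q$ cost $O(1)$ time, and each of (\ref{eq:m}) and (\ref{eq:r}) is a binary search on $j$.
\end{proof}

\section{Optimization}\label{sec:opt}
We maintain an interval $I=[\alpha,\beta)$ in which $\alpha$ is infeasible and $\beta$ is feasible
or $\infty$. Since $k<n$, time $0$ is infeasible, and we start with $I=[0,\infty)$.
To \emph{settle} a number $z$, we do nothing unless $\alpha<z<\beta$.
In that case we run \texttt{Test}$(z)$, and set $\beta=z$ if $z$ is feasible and $\alpha=z$ if not.
Afterwards $z\le\alpha$ or $z\ge\beta$, so the comparison ``$z\le t$'' has the same outcome
for all $t\in I$.

It suffices to shrink $I$ until \texttt{Test}$(t)$ gives the same answer for all $t\in I$.
Indeed, $\alpha$ is infeasible, so every $t<\beta$ is then infeasible.
As large times are feasible, $\beta$ is finite, and hence $t^*=\beta$.
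A last call \texttt{Test}$(\beta)$ produces the sinks.

\begin{theorem}\label{thm:uniform}
On a dynamic path network with $n$ vertices and uniform edge capacities,
an optimal $k$-sink can be computed in $O(n+k^2\log^2 n)$ time.
\end{theorem}
\begin{proof}
Run the test of Lemma~\ref{lem:utest} with $t$ unspecified.
At each comparison ``$z\le t$'', settle $z$ and continue with the outcome common to all $t\in I$.
Since $I$ only shrinks, this run is the run of \texttt{Test}$(t)$ for every $t$ in the final
interval, so $t^*=\beta$.
We settle $O(k\log n)$ numbers, in $O(k\log n)$ time each.
\end{proof}

\subsection{Simultaneous search approach}
To remove the dependence on $k$, we carry out the binary searches for all $i$ together.
We keep their midpoints in sorted order, so that Lemma~\ref{lem:chain} can evaluate them.

\begin{lemma}\label{lem:search}
Let $A(i,j)$, $1\le i\le j\le n$, be nondecreasing in $j$ with $A(i,i)\le0$, and let
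$p_t(i)=\max\{j\mid A(i,j)\le t\}$. Suppose that
\begin{enumerate}
\item[(a)] $p_t(i)$ is nondecreasing in $i$ for every $t\in I$, and
\item[(b)] for any $j_1\le\dots\le j_n$ with $i\le j_i\le n$, the $n$ values $A(i,j_i)$ can be
computed in $O(n)$ time.
\end{enumerate}
Then in $O(n\log n)$ time we can shrink $I$ so that $p_t$ is the same function for all $t\in I$,
and compute this function.
\end{lemma}
\begin{proof}
We maintain nondecreasing integer sequences $(a_i)$ and $(b_i)$ with
$i\le a_i\le p_t(i)\le b_i\le n$ for all $t\in I$, starting from $a_i=i$ and $b_i=n$.
While $\Phi=\sum_i(b_i-a_i)$ is positive, we perform the following round.
\begin{enumerate}
\item Let $j_i=\lceil(a_i+b_i)/2\rceil$, which is nondecreasing in $i$, and compute all
$z_i=A(i,j_i)$.
\item Settle a weighted median $z$ of the $z_i$, where $z_i$ has weight $b_i-a_i$.
\item For each $i$, set $a_i=j_i$ if $z_i\le\alpha$, and set $b_i=j_i-1$ if $z_i\ge\beta$.
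\item Replace each $a_i$ by $\max_{g\le i}a_g$ and each $b_i$ by $\min_{g\ge i}b_g$.
\end{enumerate}
Step~3 keeps the bounds valid because $A$ is nondecreasing in $j$.
Step~4 keeps them valid by (a), and makes both sequences nondecreasing again.
By (b) and Lemma~\ref{lem:test}, a round takes $O(n)$ time.

After Step~2, either all $z_i\le z$ are at most $\alpha$, or all $z_i\ge z$ are at least $\beta$.
In both cases these indices carry at least half of $\Phi$, and Step~3 at least halves $b_i-a_i$
for each of them. No difference $b_i-a_i$ ever grows.
Hence a round removes at least a quarter of the integer $\Phi<n^2$, and after $O(\log n)$ rounds
$a_i=p_t(i)=b_i$ for all $i$ and all $t\in I$.
\end{proof}

\begin{theorem}\label{thm:general}
On a dynamic path network with $n$ vertices and general edge capacities,
an optimal $k$-sink can be computed in $O(n\log n)$ time, for every $k$.
\end{theorem}
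\begin{proof}
We apply Lemma~\ref{lem:search} twice. Both times, condition (a) is supplied by
Lemma~\ref{lem:greedy}.

First take $A=L$, so that $p_t=m_t$. Condition (b) is Lemma~\ref{lem:chain}.
Afterwards $m_t$ equals one known nondecreasing function $m$ for all $t\in I$.

Next take $A(i,j)=Q(i,m(i),j)$, so that $p_t=r_t$ for $t\in I$.
For (b), note that $A(i,j)=0$ if $m(i)=n$.
For the other $i$, formula (\ref{eq:Q}) needs $L$ on the pairs $(i,m(i)+1)$ and $R$ on the pairs
$(m(i),j_i)$. We omit the pairs with $j_i<m(i)$, where $R=0$.
What remains are two chains, and Lemma~\ref{lem:chain} evaluates them in $O(n)$ time.

Now $r_t$ is the same function for all $t\in I$. It determines the answer of \texttt{Test}$(t)$,
so $t^*=\beta$.
\end{proof}

\section{Conclusion and discussion}\label{sec:conclusion}
By Theorems~\ref{thm:uniform} and~\ref{thm:general}, the $k$-sink problem on a dynamic path network
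takes $O(n\log n)$ time with general capacities, and $O(\min\{n+k^2\log^2n,\ n\log n\})$ time with
uniform capacities. This covers every bound proved in~\cite{bghkk}, and for general capacities it
saves a factor of $\log^2n$ when $k$ is large.
The difficulty caused by unequal capacities is confined to identity~(\ref{eq:key}).
We do not know whether $O(n)$ time is possible for general capacities and all $k$.

\end{document}
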